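\documentclass[preprint,tightenlines,aps,floats,nofootinbib]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{Pseudo-Dirac Neutralino Relic Density in a Supersymmetric $U(1)'$ Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Annihilation of a single neutralino through the $Z$ resonance, the original dark matter mechanism of the secluded $U(1)'$ model (the $S$-model), is now excluded by LZ. We show that the same model has a $Z$-resonance solution that is allowed. Near a critical value of the large $U(1)'$ gaugino mass, a sixth neutralino fails to decouple and forms a pseudo-Dirac pair with the singlino. The pair coannihilates in the $s$ wave, and we obtain its relic density analytically. The observed density is reached with a squared $Z\chi^0\chi^0$ coupling about 30 times below the minimum for a single neutralino. The spin-dependent neutron cross section can then be as small as $0.8\times10^{-43}$ cm$^2$, against a limit of $3.7\times10^{-43}$ cm$^2$. The solution has $m_{\chi^0}\simeq43$--$46$ GeV and Higgsinos above 1 TeV, and it requires the $U(1)'$ gaugino mass to be adjusted to about half a percent.
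\end{abstract}

\maketitle

\section{Introduction}

Observations of the cosmic microwave background fix the density of cold dark matter (CDM) at \cite{Planck}
\begin{equation}
\Omega_{\rm CDM}h^2=0.120\pm0.001 . \label{omega}
\end{equation}
A neutralino with mass near $M_Z/2$ can freeze out with this density even if its coupling to the $Z$ is small. The same coupling produces spin-dependent (SD) scattering on nuclei. For masses of 40--46 GeV, the 90\% C.L. limits of the LZ experiment on SD and spin-independent (SI) scattering are \cite{LZ}
\begin{equation}
\sigma^{\rm SD}_n<3.7\times10^{-43}\ {\rm cm}^2,\qquad
\sigma^{\rm SI}<2.2\times10^{-48}\ {\rm cm}^2 . \label{LZ}
\end{equation}
Bao, Bisal and Cao \cite{BBC} have shown that these data exclude the $Z$-resonance region of the minimal supersymmetric standard model (MSSM) at more than $4\sigma$. They note that the argument extends to any Majorana particle whose abundance and scattering come from the same $Z$ coupling.

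The $S$-model \cite{ELL} has an extra $U(1)'$ gauge symmetry, four Higgs singlets, and the superpotential
\begin{equation}
W=h_sSH_1H_2+\lambda_sS_1S_2S_3 .
\end{equation}
The VEV of $S$ generates $\mu_{\rm eff}=h_s\langle S\rangle$, and larger VEVs of the secluded fields $S_i$ make the $Z'$ heavy. Barger, Kao, Langacker and Lee \cite{BKLL} studied the limit in which these VEVs and the $U(1)'$ gaugino mass $M_1'$ are large. Keeping five neutralinos, they found $m_{\chi^0}\alt100$ GeV and showed that annihilation through the $Z$ can give the observed density.\footnote{The same five-state matrix occurs in the nMSSM \cite{MMW}. Ref.~\cite{BLL} remarks that secluded singlinos can be light, without pursuing this case. Later scans of the full secluded model found other singlino and Higgsino candidates \cite{scans}.}

That solution involves a single Majorana state, so the exclusion applies to it. It has two further difficulties. The bound of Hesselbach {\it et al.} \cite{Hess} on the five-state matrix implies $m_{\chi^0}\le(131\ {\rm GeV})^2/\mu_{\rm eff}$ for $h_s\le0.75$, so the resonance needs Higgsinos below about 400 GeV. Also, the singlino mass comes from electroweak symmetry breaking, which generically makes $\chi^0\chi^0$ the dominant decay of the Higgs boson \cite{MMW,Hall}.

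In this letter we find a $Z$-resonance solution without these problems, with no new fields or couplings. We show that the general decoupling limit of the $S$-model contains six neutralinos, and that the matrix of Ref.~\cite{BKLL} is a special case. When the sixth state is light, it gives the singlino a Dirac mass that does not depend on electroweak breaking. The resulting pair coannihilates through the $Z$ without velocity suppression. This lowers the smallest SD cross section compatible with Eq.~(\ref{omega}) from $24\times10^{-43}$ cm$^2$ to $0.8\times10^{-43}$ cm$^2$.

Coannihilation \cite{GS} and pseudo-Dirac dark matter \cite{TSW} are established ideas. The closest earlier work known to us is that of Goodsell {\it et al.} \cite{Goodsell}, who observed that coannihilation through the $Z$ relaxes direct detection bounds on a pseudo-Dirac bino. A singlet-doublet version is given in Ref.~\cite{Konar}. Those models are built with a Dirac partner. What is new here is the appearance of such a partner in the unmodified $S$-model, the relation it enforces between the annihilation and scattering couplings, and the resulting prediction below the present limit.

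\section{Masses and Couplings of the Lightest Neutralinos}

We work at tree level with real parameters. The VEVs are $\langle H_i^0\rangle=v_i/\sqrt2$, $\langle S\rangle=s/\sqrt2$ and $\langle S_i\rangle=s_i/\sqrt2$, with $v=246$ GeV and $\tan\beta=v_2/v_1$. The $U(1)'$ charges obey $Q_1+Q_2+Q_S=0$ and $\sum_iQ_{S_i}=0$. In the basis $\{\tilde B,\tilde W_3,\tilde H_1^0,\tilde H_2^0,\tilde S;\tilde Z';\tilde S_1,\tilde S_2,\tilde S_3\}$ the full mass matrix is \cite{ELL}
\begin{equation}
{\cal M}_9=\begin{pmatrix}{\cal M}_5&p&0\\ p^T&M_1'&q^T\\ 0&q&Y\end{pmatrix},\qquad
Y=-\frac{\lambda_s}{\sqrt2}\begin{pmatrix}0&s_3&s_2\\ s_3&0&s_1\\ s_2&s_1&0\end{pmatrix}.
\end{equation}
Here $p^T=g_{Z'}(0,0,Q_1v_1,Q_2v_2,Q_Ss)$, $q_i=g_{Z'}Q_{S_i}s_i$, and
\begin{equation}
{\cal M}_5=\begin{pmatrix}
M_1&0&-g_1v_1/2&g_1v_2/2&0\\
0&M_2&g_2v_1/2&-g_2v_2/2&0\\
-g_1v_1/2&g_2v_1/2&0&-\mu_{\rm eff}&-\mu_{\rm eff}v_2/s\\
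g_1v_2/2&-g_2v_2/2&-\mu_{\rm eff}&0&-\mu_{\rm eff}v_1/s\\
0&0&-\mu_{\rm eff}v_2/s&-\mu_{\rm eff}v_1/s&0
\end{pmatrix}
\end{equation}
is the matrix used in Ref.~\cite{BKLL}.

Let $(\psi,\psi',\phi)$ be an eigenvector with eigenvalue $z$. The last three rows give $\phi=-(Y-z)^{-1}q\,\psi'$, and the $\tilde Z'$ row becomes
\begin{equation}
p^T\psi+\left[M_1'-z-q^T(Y-z)^{-1}q\right]\psi'=0 . \label{row}
\end{equation}
Now let $s_i\to\infty$ with their ratios, $\lambda_s$ and $z$ fixed. The matrix $Y$ is invertible because $\det Y\propto s_1s_2s_3$, and $Y^{-1}q$ stays constant. Therefore
\[
q^T(Y-z)^{-1}q=q^TY^{-1}q+z\,|Y^{-1}q|^2+{\cal O}(1/s_i).
\]
Define
\begin{equation}
M_c=q^TY^{-1}q,\qquad n^2=1+|Y^{-1}q|^2,\qquad m'=\frac{M_1'-M_c}{n^2}.
\end{equation}
The bracket in Eq.~(\ref{row}) is then $n^2(m'-z)$. The amplitude $\psi_6=n\psi'$ is correctly normalized, since $\psi'^2+|\phi|^2\to\psi_6^2$. The states of finite mass are thus described by
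\begin{equation}
{\cal M}_6=\begin{pmatrix}{\cal M}_5&p/n\\ p^T/n&m'\end{pmatrix}. \label{M6}
\end{equation}
The five-state theory is recovered for $|m'|\to\infty$. Large $M_1'$ and $s_i$ do not guarantee this, because $M_c$ also grows with $s_i$. For $M_1'\simeq M_c$ the sixth state is light, and it shares with the singlino the Dirac mass
\begin{equation}
D=g_{Z'}Q_Ss/n .
\end{equation}

We take $\mu_{\rm eff}$, $M_1$ and $M_2$ at the TeV scale, and $\epsilon\equiv v/s\ll1$. The Higgsino rows of Eq.~(\ref{M6}) give, for a light state,
\begin{equation}
\psi_3=-\epsilon\cos\beta\,\psi_5,\qquad \psi_4=-\epsilon\sin\beta\,\psi_5 . \label{hig}
\end{equation}
The omitted terms are smaller than $\epsilon$ by a factor $z/\mu_{\rm eff}$, $D/\mu_{\rm eff}$ or $M_Z^2/(\mu_{\rm eff}M_{1,2})$. We insert Eq.~(\ref{hig}) in the mass term, eliminate $\tilde B$ and $\tilde W_3$, and rescale $\psi_5$ by $(1+\epsilon^2)^{-1/2}$ to restore its normalization. To order $\epsilon^2$, the mass matrix of $(\psi_5,\psi_6)$ is
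\begin{equation}
{\cal M}_2=\begin{pmatrix}m_S&\xi D\\ \xi D&m'\end{pmatrix},\qquad
m_S=\epsilon^2\left(\mu_{\rm eff}\sin2\beta-\frac{M_Z^2\cos^22\beta}{M_g}\right),\qquad
\xi=1-\left(\eta+\tfrac12\right)\epsilon^2 , \label{M2}
\end{equation}
where
\[
\frac1{M_g}=\frac{\sin^2\theta_W}{M_1}+\frac{\cos^2\theta_W}{M_2},\qquad
\eta=\frac{Q_1\cos^2\beta+Q_2\sin^2\beta}{Q_S}.
\]
In the region of interest $|m_S|$ is at most about 1 GeV. The determinant is negative, so the eigenvalues $z_{1,2}$ have opposite signs. The masses $m_i=|z_i|$ satisfy
\begin{equation}
\Delta\equiv m_2-m_1=|m_S+m'|,\qquad
m\equiv\frac{m_1+m_2}{2}=\sqrt{\xi^2D^2+\tfrac14(m'-m_S)^2}.
\end{equation}
Neglecting $m_S$, the singlino fraction of $\chi_1^0$ is $w=m_2/(m_1+m_2)\ge1/2$.

In two-component notation the $Z$ interaction is
\begin{equation}
{\cal L}=-\frac{g_Z}{2}Z_\mu\sum_{ij}X_{ij}\,\chi_i^\dagger\bar\sigma^\mu\chi_j,\qquad
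X_{ij}=N_{i3}N_{j3}^*-N_{i4}N_{j4}^* ,
\end{equation}
where $N$ is the mixing matrix and $g_Z=2M_Z/v$. A neutrino has $X=1$, and $X_{ij}=-2O''^L_{ij}$ in the notation of Ref.~\cite{BKLL}. Equation (\ref{hig}) gives
\begin{equation}
\left(|X_{11}|,\ |X_{12}|,\ |X_{22}|\right)=\epsilon^2|\cos2\beta|\left(w,\ \sqrt{w(1-w)},\ 1-w\right). \label{Xij}
\end{equation}
For $\Delta\ll m$ all three are equal to
\begin{equation}
X=\frac{v^2}{2s^2}|\cos2\beta| . \label{X}
\end{equation}
The state with the negative eigenvalue must be multiplied by $i$ to have a positive mass, so $X_{12}$ is imaginary. In four-component notation $X_{12}$ therefore multiplies a vector current, whereas $X_{11}$ and $X_{22}$ multiply axial currents.

A Higgs boson aligned with the doublet VEVs couples as $-\frac12g_hh\bar\chi_1^0\chi_1^0$, with $|g_h|=|\partial z_1/\partial v|$ \cite{blind}. The first row of Eq.~(\ref{M2}) gives $D\psi_5\psi_6\simeq z_1w$. Hence $\partial z_1/\partial v=w\,(\partial m_S/\partial v+2z_1\,\partial\xi/\partial v)$, or
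\begin{equation}
|g_h|=\frac{2w\epsilon^2|\Lambda|}{v},\qquad
\Lambda=\mu_{\rm eff}\sin2\beta-\frac{2M_Z^2\cos^22\beta}{M_g}-(1+2\eta)z_1 . \label{gh}
\end{equation}
The last term vanishes for $Q_1=Q_2$. At large $\tan\beta$ this coupling is smaller than the five-state value $\sim m_{\chi^0}/v$ by a factor of order $\epsilon^2$.

The pair also exists at finite $M_{Z'}$. Take $s_1=s_2=s_3=\bar s$ and let $m_\lambda=\lambda_s\bar s/\sqrt2$. Then $Y$ has the eigenvalue $-2m_\lambda$ on $(1,1,1)$ and $m_\lambda$ on the orthogonal plane. This plane contains $q$, so the two singlinos orthogonal to $q$ decouple exactly from the mass matrix. For small $\lambda_s$, the mass $M_c=|q|^2/m_\lambda$ is far above $M_{Z'}$, and we can integrate out $\tilde Z'$. At $v=0$ this leaves, for $\tilde S$ and the singlino along $q$,
\begin{equation}
\begin{pmatrix}-k\sin^2\theta&-k\sin\theta\cos\theta\\ -k\sin\theta\cos\theta&m_\lambda-k\cos^2\theta\end{pmatrix},\qquad
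k=\frac{M_{Z'}^2}{M_1'},\qquad \sin\theta=\frac{g_{Z'}Q_Ss}{M_{Z'}}, \label{finite}
\end{equation}
where $M_{Z'}^2=g_{Z'}^2Q_S^2s^2+|q|^2$ and $Q_S>0$.

The trace is $m_\lambda-k$, so $\Delta=|m_\lambda-k+m_S|$ once $v$ is restored. At $k=m_\lambda$ the eigenvalues of Eq.~(\ref{finite}) are $\pm m_\lambda\sin\theta$, with singlino fractions $(1\mp\sin\theta)/2$. Thus
\begin{equation}
m\simeq m_\lambda\sin\theta,\qquad |X_{12}|\simeq X\cos\theta,\qquad |X_{11}|\simeq X(1\mp\sin\theta), \label{theta}
\end{equation}
with the upper sign when $k>m_\lambda+m_S$. The effects of $Z$--$Z'$ mixing and $Z'$ exchange are of relative order $\sin^2\theta$, and we neglect them.

We will need $s\gg v$ and large $\tan\beta$, unlike the vacua of Refs.~\cite{ELL,BKLL}, so we check that such a vacuum exists. Take the charges of Model I of Ref.~\cite{ELL}, $Q_S=-Q_{S_1}=-Q_{S_2}=Q_{S_3}/2$, which allow the soft terms $SS_{1,2}$. The soft parameters can be chosen so that the neutral potential is, up to a constant,
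\begin{align}
V={}&\lambda_s^2\sum_{i<j}|S_iS_j|^2-2m_\lambda\lambda_s(S_1S_2S_3+{\rm h.c.})
+m_0^2\sum_{i=1,2}\left|S-\frac{s}{\bar s}S_i^*\right|^2+|h_sSH_2-A_hH_1^*|^2\nonumber\\
&+\frac{g_{Z'}^2}{2}\Big(\sum_\Phi Q_\Phi|\Phi|^2-c'\Big)^2
+\frac{g_Z^2}{8}\left(|H_2|^2-|H_1|^2-c\right)^2
+h_s^2|H_1|^2\left(|S|^2+|H_2|^2\right). \label{V}
\end{align}
Expanding the squares gives the $F$ and $D$ terms of the model plus soft terms.

Let $t=|S_1S_2S_3|^{1/3}$. By the inequality of arithmetic and geometric means, the first two terms are at least $3\lambda_s^2t^4-4m_\lambda\lambda_st^3$. Their minimum is therefore at $|S_i|=\bar s/\sqrt2$. The next four terms vanish at the desired VEVs for $A_h=\mu_{\rm eff}\tan\beta$ and suitable constants $c$ and $c'$. The last term is non-negative and of order $\cot^2\beta$. Its main effect is a mass term $(\mu_{\rm eff}\cot\beta)^2|H_2|^2$, which is compensated by a shift of $c$.

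Up to this correction, the desired vacuum is the global minimum of Eq.~(\ref{V}). For $m_0\agt1$ TeV the singlet scalars have masses of order $m_\lambda$ or more, and the second doublet has mass $A_h$. The light Higgs boson mixes with the singlets only through the last term and the $U(1)'$ $D$ term, so it is nearly aligned.\footnote{For $Q_1=Q_2$ and $s\ll\bar s$, the $D$ term gives $ds_i/dv=Q_{S_i}v/(12Q_S\bar s)$. This changes $g_h$ by about $m_\lambda v/(6\bar s^2)$, which is of order $10^{-4}$ in the example below.} We assume, as in the MSSM, that stop loops bring its mass to 125 GeV. Sfermions and the exotic fields that cancel anomalies are taken to be heavy.

\section{Neutralino Coannihilation Mediated by the $Z$ Boson}

Let $u$ be the neutralino velocity in the center-of-mass frame, and let $\Gamma_\nu=167$ MeV be the $Z$ width into one neutrino flavor. The axial and vector couplings give, for $\Delta\ll m$,
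\begin{equation}
\Gamma_{ii}=\Gamma_\nu X_{ii}^2u^3,\qquad \Gamma_{12}=\Gamma_\nu|X_{12}|^2u(3-u^2)
\end{equation}
for $Z\to\chi_i^0\chi_j^0$. In terms of the kinetic energy $E=mu^2$ and $E_R=M_Z-2m$, the Breit-Wigner cross sections are
\begin{equation}
\sigma_{ij}=(1+\delta_{ij})\frac{3\pi}{m^2u^2}\frac{\Gamma_{ij}}{\Gamma_Z}L(E),\qquad
L(E)=\frac{\Gamma_Z^2/4}{(E-E_R)^2+\Gamma_Z^2/4}.
\end{equation}
With $v_{\rm rel}=2u$, and to leading order in $E/m$ and $E_R/m$,
\begin{equation}
\sigma_{12}v_{\rm rel}=\sigma_0|X_{12}|^2L,\qquad
\sigma_{ii}v_{\rm rel}=\sigma_0X_{ii}^2\,\frac{2E}{3m}\,L,\qquad
\sigma_0=\frac{72\pi\Gamma_\nu}{M_Z^2\Gamma_Z}=1.82\times10^{-3}\ {\rm GeV}^{-2}. \label{sv}
\end{equation}

In the standard freeze-out approximation \cite{GS,GG},
\begin{equation}
\Omega_{\chi^0}h^2=\frac{1.04\times10^9\ {\rm GeV}^{-1}}{g_*^{1/2}M_{\rm Pl}\,J},\qquad
J=\frac1m\int_0^{T_f}dT\sum_{ij}r_ir_j\langle\sigma_{ij}v_{\rm rel}\rangle ,
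\end{equation}
where $r_1+r_2=1$ and $r_2/r_1=e^{-\Delta/T}$. For $g_*^{1/2}=8.7$, Eq.~(\ref{omega}) requires $J=8.2\times10^{-11}$ GeV$^{-2}$. The usual freeze-out condition gives $x_f=m/T_f\simeq21$--$22$. We set $T_f=2.08$ GeV, so that $b\equiv\Gamma_Z/(2T_f)=0.6$.

The thermal average is $\langle f\rangle=2\pi^{-1/2}T^{-3/2}\int_0^\infty dE\,\sqrt E\,e^{-E/T}f(E)$. Integrating over $T$ first gives
\begin{equation}
\int_0^{T_f}dT\,\langle f\rangle=2\int_0^\infty dE\ {\rm erfc}\big(\sqrt{E/T_f}\big)f(E).
\end{equation}
For a degenerate pair ($r_1=r_2=1/2$) and for a single neutralino ($r_1=1$) we obtain
\begin{equation}
J_{\rm pair}=\frac{\sigma_0X^2}{2x_f}I_0,\qquad
J_{\rm single}=\frac{2\sigma_0X_{11}^2}{3x_f^2}I_1,\qquad
I_\ell=2\int_0^\infty dy\,\frac{b^2y^\ell\,{\rm erfc}\sqrt y}{(y-y_R)^2+b^2}, \label{J}
\end{equation}
where $y_R=E_R/T_f$. We have dropped the $p$-wave part of $J_{\rm pair}$, which is positive and amounts to a few percent at most.

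These integrals can be evaluated at finite width. With $\zeta=y_R+ib$,
\begin{equation}
I_0=2b\,{\rm Im}\,G(\zeta),\qquad I_1=2b\,{\rm Im}\,[\zeta G(\zeta)],
\end{equation}
\begin{equation}
G(\zeta)\equiv\int_0^\infty dy\,\frac{{\rm erfc}\sqrt y}{y-\zeta}
=-\ln(-4\zeta)-\gamma_E-2\sqrt\pi\sum_{j=1}^\infty\frac{(i\sqrt\zeta)^j}{j\,\Gamma\big(\frac{j+1}2\big)} . \label{G}
\end{equation}
To derive the series, use $\int_0^\infty dy\,y^{\tau-1}{\rm erfc}\sqrt y=\Gamma(\tau+\frac12)/(\tau\sqrt\pi)$ to write
\[
G(\zeta)=\int_{1/2-i\infty}^{1/2+i\infty}\frac{d\tau}{2\pi i}\,
\frac{\sqrt\pi\,\Gamma(\tau+\frac12)}{\tau\sin\pi\tau}\,(-\zeta)^{-\tau},
\]
and close the contour to the left. The double pole at $\tau=0$ gives the first two terms of Eq.~(\ref{G}). The simple poles at $\tau=-j/2$ give the sum.

Only $\chi_1^0$ survives today. For $\Delta\gg1$ MeV, halo particles cannot scatter into $\chi_2^0$, so $X_{12}$ plays no role in direct detection. Elastic $Z$ exchange gives the axial-axial quark operator with coefficient $X_{11}T_{3q}/(2v^2)$. Therefore
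\begin{equation}
\sigma_n^{\rm SD}=\frac{3m_r^2}{4\pi v^4}\left(\Delta u-\Delta d-\Delta s\right)^2X_{11}^2
=2.9\times10^{-38}\,X_{11}^2\ {\rm cm}^2 . \label{SD}
\end{equation}
Here $m_r$ is the reduced mass, and the neutron spin fractions $(\Delta u,\Delta d,\Delta s)=(-0.438,0.777,-0.053)$ are those used in Ref.~\cite{BBC}. Table~\ref{tab} follows from Eqs.~(\ref{J})--(\ref{SD}).

\begin{table}[htb]
\begin{tabular}{cc|cc|ccc|c}
\hline\hline
 & & & & \multicolumn{3}{c|}{pseudo-Dirac pair} & single state\\
$y_R$ & $m$ (GeV) & $I_0$ & $I_1$ & $10^3X$ & $s$ (TeV) & $\sigma_n^{\rm SD}$ & $\sigma_n^{\rm SD}$\\
\hline
$-0.6$ & 46.2 & 0.247 & 0.088 & 2.8 & 3.3 & 2.3 & 109\\
0 & 45.6 & 0.578 & 0.199 & 1.8 & 4.1 & 1.0 & 47\\
0.3 & 45.3 & 0.683 & 0.280 & 1.7 & 4.2 & 0.83 & 33\\
0.6 & 45.0 & 0.649 & 0.342 & 1.7 & 4.2 & 0.87 & 27\\
1.0 & 44.6 & 0.513 & 0.372 & 1.9 & 4.0 & 1.1 & 24\\
1.8 & 43.7 & 0.272 & 0.311 & 2.6 & 3.4 & 2.0 & 28\\
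2.4 & 43.1 & 0.166 & 0.236 & 3.3 & 3.0 & 3.2 & 35\\
\hline\hline
\end{tabular}
\caption{Parameters that give $\Omega_{\chi^0}h^2=0.12$ for $\Delta\ll T_f$, $\theta\to0$ and $|\cos2\beta|\simeq1$. Cross sections are in units of $10^{-43}$ cm$^2$, in which the LZ limit is 3.7.}
\label{tab}
\end{table}

We draw four conclusions from the table.
\begin{itemize}
\item A single neutralino needs $|X_{11}|\ge9.1\times10^{-3}$, which exceeds the LZ cross section limit by a factor of 6.5. For a bino, $|X_{11}|\simeq M_Z^2\sin^2\theta_W/\mu^2$, so this means $\mu\alt460$ GeV. The full numerical analysis of Ref.~\cite{BBC} finds $\mu\alt500$ GeV and an excess of nearly an order of magnitude. This checks our normalization.

\item The pair needs only $X=1.7\times10^{-3}$, a reduction by a factor of 29 in the squared coupling. It lies below the SD limit for $43\ {\rm GeV}\alt m\alt46$ GeV.

\item The relic density fixes $s\simeq3$--$4$ TeV through Eq.~(\ref{X}), independently of $h_s$. Hence $\mu_{\rm eff}>1$ TeV for $h_s\ge0.5$.

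\item The degenerate pair is essentially optimal for Eq.~(\ref{M2}). For any splitting we have $2r_1r_2\le1/2$, and Eq.~(\ref{Xij}) gives $|X_{22}|\le|X_{12}|\le|X_{11}|$. Thus $0.8\times10^{-43}$ cm$^2$ is a lower limit for $Z$-resonance solutions at $\theta\to0$. At finite $\theta$, Eq.~(\ref{theta}) multiplies the cross section of the pair by $(1\mp\sin\theta)/(1\pm\sin\theta)$.
\end{itemize}

The splitting must be nonzero, and it must allow $\chi_2^0$ to decay before nucleosynthesis. The vector current couples to each chiral fermion with strength $2Xg_f/v^2$, where $g_f=T_3-Q_{\rm em}\sin^2\theta_W$. The three neutrino modes alone give
\begin{equation}
\Gamma(\chi_2^0\to\chi_1^0\nu\bar\nu)=\frac{X^2\Delta^5}{40\pi^3v^4},
\end{equation}
so the lifetime is at most about 0.1 s for $\Delta\ge0.1$ GeV.

The same interaction maintains equilibrium. A plasma fermion of energy $\omega\gg\Delta$ converts one state into the other with cross section $2X^2g_f^2\omega^2/(\pi v^4)$. Summing over $\nu,e,\mu,u,d,s$, for which $\sum g_f^2=2.5$, gives $\Gamma_{\rm conv}\simeq4X^2T^5/v^4$. For $X=1.7\times10^{-3}$ this is about $2500\,(T/{\rm GeV})^3$ times the Hubble rate. The mean squared momentum transfer is about $40T^2$, so momenta relax at the rate $(40T^2/6mT)\,\Gamma_{\rm conv}$. Both rates exceed the Hubble rate down to $T\simeq0.25$ GeV.

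We can bound the combined effect of the splitting and of this loss of equilibrium. Since $2r_1r_2=\frac12[1-\tanh^2(\Delta/2T)]$, the integral $I_0$ is replaced by
\begin{equation}
I=\frac1{T_f}\int_0^{T_f}dT\left[1-\tanh^2\frac{\Delta}{2T}\right]\langle L\rangle .
\end{equation}
Let $\Delta_*=\max(\Delta,0.5\ {\rm GeV})$. We have $\langle L\rangle\le1$ and $\tanh^2(\Delta/2T)\le\min(1,\Delta_*^2/4T^2)$. The last function integrates to $\Delta_*$ over $0<T<\infty$, so
\begin{equation}
I_0-\frac{\Delta_*}{T_f}\le I\le I_0 . \label{Ibound}
\end{equation}
The lower bound holds even if all annihilation below $T=0.25$ GeV is discarded.

The SD limit requires only $I>0.15$. For $\Delta\le0.5$ GeV and $44.6\ {\rm GeV}\le m\le45.6$ GeV, Eq.~(\ref{Ibound}) gives $I\ge0.27$, or $\sigma_n^{\rm SD}\le2.1\times10^{-43}$ cm$^2$. At $m=45.3$ GeV it gives $I\ge0.20$ for all $\Delta\le1$ GeV. We estimate the error of the freeze-out and nonrelativistic approximations at about 20\%. This affects the edges of the mass range in Table~\ref{tab}, but not the existence of the solution.

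Higgs exchange gives
\begin{equation}
\sigma^{\rm SI}=\frac{m_r^2m_N^2f_N^2}{\pi v^2m_h^4}\,g_h^2=5.6\times10^{-43}\,g_h^2\ {\rm cm}^2
\end{equation}
for $f_N=0.3$. We add the SI and SD signals, each normalized to its limit in Eq.~(\ref{LZ}), as in Ref.~\cite{BBC}. With Eq.~(\ref{gh}) at large $\tan\beta$, the full LZ condition is
\begin{equation}
R\equiv\frac{\sigma_n^{\rm SD}}{3.7\times10^{-43}\ {\rm cm}^2}
\left[1+\left(\frac{\Lambda}{68\ {\rm GeV}}\right)^2\right]<1 .
\end{equation}
At the center of the resonance this allows $|\Lambda|\alt100$ GeV. For $Q_1=Q_2$ and $\mu_{\rm eff}\simeq1.4$ TeV it is met for $\tan\beta\agt30$, with no cancellation among the terms of $\Lambda$.

As an example, take the Model I charges with $Q_1=Q_2$ and $g_{Z'}Q_S=0.376$, which is the value for the $E_6$ $\psi$ model, and
\begin{gather}
h_s=0.5,\qquad \lambda_s=0.040,\qquad s=4.0\ {\rm TeV},\qquad \bar s=8.5\ {\rm TeV},\nonumber\\
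\tan\beta=40,\qquad M_2=2M_1=2\ {\rm TeV}.
\end{gather}
Then $\mu_{\rm eff}=1.4$ TeV, $M_{Z'}=8.0$ TeV, $m_\lambda=240$ GeV, $\sin\theta=0.189$, $m\simeq45.3$ GeV and $\Lambda=60$ GeV. We choose $M_1'\simeq264$ TeV so that $k-m_\lambda-m_S=\Delta=0.3$ GeV.\footnote{Equation (\ref{V}) is symmetric under $S_1\leftrightarrow S_2$. This symmetry must be slightly broken, or the lightest odd state would be stable. A 1\% difference between $s_1$ and $s_2$ gives the singlino of mass $m_\lambda$ an $\tilde S$ component of order $10^{-3}$. It then decays to $Z\chi_{1,2}^0$ long before freeze-out.} Equation (\ref{theta}) gives $|X_{12}|=1.86\times10^{-3}$ and $|X_{11}|=1.54\times10^{-3}$, so that
\begin{equation}
0.10\alt\Omega_{\chi^0}h^2\alt0.15,\qquad
\sigma_n^{\rm SD}\simeq0.7\times10^{-43}\ {\rm cm}^2,\qquad
\sigma^{\rm SI}\simeq3\times10^{-49}\ {\rm cm}^2,\qquad R\simeq0.3 .
\end{equation}
The range of $\Omega_{\chi^0}h^2$ comes from Eq.~(\ref{Ibound}). Since $\Omega_{\chi^0}\propto s^4$ at fixed masses, the measured value is reached for some $s$ between about 3.8 and 4.2 TeV.

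The example satisfies the collider limits by wide margins. The $Z$ width into the pair is below $4\Gamma_\nu X^2\simeq2$ keV, compared with a limit of 2 MeV \cite{LEP}. The Higgs width into the pair is below $m_h(2\epsilon^2\Lambda/v)^2/(16\pi)\simeq9$ keV. This is a branching fraction of 0.2\%, compared with a limit of 11\% \cite{Hinv}. The Higgsinos and winos lie above the LHC bounds of about 1 TeV \cite{ewk}, and the $Z'$ lies above the bound of 4.5 TeV \cite{Zp}.

The solution does require tuning. In the example, $\Delta\le1$ GeV fixes $M_1'$ to about $\pm0.4\%$. Loop corrections will shift the required value by more than this, but the single condition of a small trace can still be met by readjusting $M_1'$. A gaugino this heavy also generates large scalar masses, as in $Z'$ mediation \cite{LPWY}. We have treated the soft terms in Eq.~(\ref{V}) as low-energy inputs and make no claim that they are natural.

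\section{Conclusions}

We have shown that the decoupling limit of the $S$-model is described by the six-state matrix of Eq.~(\ref{M6}). Near a critical $U(1)'$ gaugino mass, the singlino belongs to a pseudo-Dirac pair whose mass does not decrease as the Higgsinos become heavy. The pair has vector and axial $Z$ couplings of equal size. The vector coupling sets the relic density, and only the axial one contributes to elastic scattering.

The $Z$ resonance then reproduces the CDM density with an SD cross section about 30 times below the minimum for a single neutralino. The mechanism proposed in Ref.~\cite{BKLL}, which is now excluded in its original form and in the MSSM, thus survives in the $S$-model for $m_{\chi^0}\simeq43$--$46$ GeV and $s\simeq3$--$4$ TeV. Our results are at tree level and in the analytic freeze-out approximation, and a numerical solution of the Boltzmann equations would sharpen the boundaries. The predicted cross section is within a factor of about seven of the LZ limit for $M_{Z'}\agt8$ TeV with $E_6$-strength couplings. A tenfold gain in SD sensitivity would test this whole region.

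\begin{thebibliography}{99}
\bibitem{Planck} N.~Aghanim {\it et al.} (Planck), Astron. Astrophys. {\bf 641}, A6 (2020).
\bibitem{LZ} J.~Aalbers {\it et al.} (LZ), Phys. Rev. Lett. {\bf 135}, 011802 (2025). The numerical limits are summarized in F.~Kahlhoefer {\it et al.}, arXiv:2611.21052.
\bibitem{BBC} Z.~Bao, S.~Bisal and J.~Cao, arXiv:2610.10219.
\bibitem{ELL} J.~Erler, P.~Langacker and T.~Li, Phys. Rev. D {\bf 66}, 015002 (2002).
\bibitem{BKLL} V.~Barger, C.~Kao, P.~Langacker and H.-S.~Lee, arXiv:hep-ph/0408120.
\bibitem{MMW} A.~Menon, D.~E.~Morrissey and C.~E.~M.~Wagner, Phys. Rev. D {\bf 70}, 035005 (2004).
\bibitem{BLL} V.~Barger, P.~Langacker and H.-S.~Lee, Phys. Lett. B {\bf 630}, 85 (2005).
\bibitem{scans} M.~Frank {\it et al.}, arXiv:2005.08472; Y.~Hi\c{c}y\i lmaz {\it et al.}, arXiv:2111.11930.
\bibitem{Hess} S.~Hesselbach, D.~J.~Miller, G.~Moortgat-Pick, R.~Nevzorov and M.~Trusov, arXiv:0712.2001, Eq.~(8).
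\bibitem{Hall} J.~P.~Hall, S.~F.~King, R.~Nevzorov, S.~Pakvasa and M.~Sher, Phys. Rev. D {\bf 83}, 075013 (2011).
\bibitem{GS} K.~Griest and D.~Seckel, Phys. Rev. D {\bf 43}, 3191 (1991).
\bibitem{TSW} D.~Tucker-Smith and N.~Weiner, Phys. Rev. D {\bf 64}, 043502 (2001).
\bibitem{Goodsell} M.~D.~Goodsell, M.~E.~Krauss, T.~M\"uller, W.~Porod and F.~Staub, arXiv:1507.01010.
\bibitem{Konar} P.~Konar, A.~Mukherjee, A.~K.~Saha and S.~Show, arXiv:2001.11325.
\bibitem{blind} C.~Cheung, L.~J.~Hall, D.~Pinner and J.~T.~Ruderman, arXiv:1211.4873.
\bibitem{GG} P.~Gondolo and G.~Gelmini, Nucl. Phys. B {\bf 360}, 145 (1991).
\bibitem{LEP} S.~Schael {\it et al.}, Phys. Rept. {\bf 427}, 257 (2006).
\bibitem{Hinv} ATLAS Collaboration, arXiv:2301.10731.
\bibitem{ewk} ATLAS Collaboration, arXiv:2108.07586.
\bibitem{Zp} ATLAS Collaboration, arXiv:1903.06248.
\bibitem{LPWY} P.~Langacker, G.~Paz, L.-T.~Wang and I.~Yavin, Phys. Rev. Lett. {\bf 100}, 041802 (2008).
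\end{thebibliography}

\end{document}
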